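\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\Span}{span}

\title[Non-ergodicity by doubling]{Non-ergodicity on $\SU(2)$-character varieties by doubling a projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Saadi's theorem that Dehn twists along filling curves can generate a group acting non-ergodically on the $\SU(2)$-character variety of the non-orientable surface $N_4$. This surface is the double of a projective plane with two holes, and the invariant function comes from writing the basic trace identity once in each half. We also give a short proof of the companion theorem on the representation variety of the genus two surface $S_2$.
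\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed surface. We write
$$R(\Sigma)=\Hom(\pi_1(\Sigma),\SU(2)),\qquad X(\Sigma)=R(\Sigma)/\SU(2)$$
for its representation variety and its character variety, the quotient being taken under conjugation. Mapping classes act on $X(\Sigma)$, and mapping classes relative to a base point act on $R(\Sigma)$.

The whole mapping class group is ergodic on $X(\Sigma)$. This is due to Goldman \cite{G1} for orientable surfaces with the symplectic measure, and to Palesi \cite{P} for non-orientable surfaces of genus at least four, with a measure $\nu$ recalled in Section \ref{Twists}. Some subgroups of infinite index remain ergodic, such as the first Johnson subgroup, by work of Funar and March\'e \cite{FM}. In the other direction, Forni, Goldman, Lawton and Matheus \cite{FGLM}, following Brown, used KAM theory to exhibit a pseudo-Anosov class that is not ergodic on some relative character varieties of the punctured torus.

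Saadi \cite{S1} discovered that a group generated by Dehn twists along filling curves of a closed surface may preserve a rational function; a further example appears in \cite{S2}. The purpose of this note is to simplify the proofs of the theorems of \cite{S1}. We obtain the main one in a slightly more precise form.

\begin{theorem}\label{Th1}
The closed non-orientable surface $N_4$ of genus four is filled by two multi-curves, with two-sided components, whose Dehn twists generate a group $\Gamma$ that is not ergodic on $(X(N_4),\nu)$. In fact, $\Gamma$ preserves a set carrying exactly half of the measure.
\end{theorem}

As in \cite{S1}, a theorem of Fathi \cite{F} then gives:

\begin{corollary}\label{pA}
Some pseudo-Anosov class of $N_4$ is not ergodic on $X(N_4)$.
\end{corollary}

The second theorem of \cite{S1} concerns the orientable case.

\begin{theorem}\label{Th2}
The closed orientable surface $S_2$ of genus two is filled by two multi-curves whose Dehn twists generate a group $\Gamma$ that is not ergodic on $R(S_2)$ and that contains a finite index subgroup of the Veech group of a square-tiled surface.
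\end{theorem}

The idea of the proof of Theorem \ref{Th1} is the following. In a projective plane with two holes, the product of the traces of the two one-sided curves equals the sum of the boundary traces. When we double the surface, the two halves have the same boundary, and therefore the same product. So a ratio of traces can be computed on either of two pairs of curves, and it is preserved by every twist that avoids one of the pairs.

The strategy of writing one function in two ways is Saadi's, and so is the use of a ratio of traces. In \cite{S1} the equality of the two products is extracted from a presentation with six generators and three relations, read off a tiling by squares, with the help of an isometry of the quaternions. A separate construction of representations then shows that the ratio is not constant. Here the doubling replaces the first step and a change of sign replaces the second, so that no group relation has to be manipulated or solved. The trace relation on the two-holed projective plane is classical; see \cite[\S 4.6]{G2}.

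For Theorem \ref{Th2} we keep Saadi's surface and group, and our invariant plane is the orthogonal complement of his invariant direction. We choose generators in which its existence follows from a comparison of $\tr(ABC)$ with $\tr(CBA)$. A coplanarity statement of the same kind, in other generators and for another purpose, is given by Herald and Kirk \cite[Lemma A.1]{HK}.

\subsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{Curves} describes the curves on $S_2$ and on $N_4$.
\item Section \ref{Twists} recalls what we need about twists and measures.
\item Section \ref{Functions} gives the invariant functions and proves the theorems. The arguments for the two surfaces can be read independently.
\end{itemize}

\section{Two pairs of filling multi-curves}\label{Curves}

A family of essential simple closed curves \emph{fills} a surface if the curves are pairwise in minimal position and their complement is a union of discs. In both examples below, every curve of the family crosses another one, and no two of them cross more than once. Intersection numbers modulo $2$ then show that the curves are non-separating and in minimal position, so only the complement has to be examined. On each surface, $\Gamma$ denotes the group generated by the twists along the four curves $\gamma_1,\gamma_2,\lambda_1,\lambda_2$.

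\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.8,>=stealth]
\fill[gray!10] (0,0)--(2,0)--(2,1)--(1,1)--(1,2)--(0,2)--cycle;
\draw (0,0)--(2,0)--(2,1)--(1,1)--(1,2)--(0,2)--cycle;
\draw (0,1)--(1,1)--(1,0);
\draw[very thick,->] (0,2)--(0,1) node[midway,left]{$a$};
\draw[very thick,->] (1,2)--(1,1) node[midway,right]{$a$};
\draw[very thick,->] (0,1)--(1,2) node[midway,above left]{$b$};
\draw[very thick,->] (1,0)--(2,1) node[midway,below right]{$c$};
\draw[very thick,->] (2,0)--(1,0) node[midway,below]{$d$};
\draw[very thick,->] (2,1)--(1,1) node[midway,above]{$d$};
\begin{scope}[shift={(4.2,1)}]
\begin{scope}
\clip (0,0) circle (1);
\fill[gray!10] (0,0) circle (1);
\foreach \t in {45,135,225,315}
  \draw[very thick,blue,fill=white] (\t:1) circle (0.3);
\end{scope}
\foreach \t in {0,90,180,270}
  \draw[very thick,red,rotate=\t] (-27.75:1) arc (-27.75:27.75:1);
\draw[dashed] (0,-1)--(0,1);
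\draw[dashed] (-1,0)--(1,0);
\node[left] at (0,0.55) {$\alpha$};
\node[below] at (0.6,0) {$\beta$};
\node[right] at (1,0) {$\ell_1$};
\node[left] at (-1,0) {$\ell_1$};
\node[above] at (0,1) {$\ell_2$};
\node[below] at (0,-1) {$\ell_2$};
\node at (45:0.93) {$\gamma_1$};
\node at (225:0.93) {$\gamma_1$};
\node at (135:0.93) {$\gamma_2$};
\node at (315:0.93) {$\gamma_2$};
\end{scope}
\end{tikzpicture}
\caption{Left: $S_2$, with opposite sides glued by translations. Right: the half $P$ of $N_4$, with antipodal points of the outer circle identified.}
\label{Fig}
\end{figure}

\subsection{The square-tiled surface $S_2$}\label{L}

Glue the opposite sides of the L-shaped union of three unit squares in Figure \ref{Fig}. The result is $S_2$, tiled with a single vertex, which we take as base point. Let $\gamma_1,\gamma_2$ be the horizontal curves $y=\frac12,\frac32$, and $\lambda_1,\lambda_2$ the vertical curves $x=\frac12,\frac32$. Their complement is a disc around the vertex, so they fill.

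Let $a,b$ be the indicated side and diagonal of the upper square, and $c,d$ the indicated diagonal and side of the right square. The curves $\gamma_1,\lambda_2$ avoid $a$ and $b$, while $\gamma_2,\lambda_1$ avoid $c$ and $d$. The bottom, right, left and top sides of the corner square, oriented rightwards or upwards, represent $ab$, $cd$, $dc$ and $ba$. Hence $a,b,c,d$ generate $\pi_1(S_2)$, and
\begin{equation}\label{rel}
abcd=dcba.
\end{equation}

Affine maps preserve the period lattice $\mathbb{Z}^2$, so the Veech group lies in $\SL(2,\mathbb{Z})$. An affine map with trivial linear part preserves the vertex and the short horizontal cylinder, so it is the identity. We may thus identify affine maps with their linear parts. The shears
$$\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\2&1\end{pmatrix}$$
act on the horizontal and vertical cylinders as the multi-twists $(\tau_{\gamma_1}\tau_{\gamma_2}^2)^{\pm1}$ and $(\tau_{\lambda_1}\tau_{\lambda_2}^2)^{\pm1}$. Together with $-I$ they generate the level two congruence subgroup of $\SL(2,\mathbb{Z})$. As observed in \cite{S1}, it follows that $\Gamma$ contains a finite index subgroup of the Veech group.

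\subsection{The surface $N_4$ as a double}\label{Double}

In $\RP^2$ consider the three coordinate lines
$$\alpha=\{x=0\},\qquad \beta=\{y=0\},\qquad \ell=\{z=0\}.$$
Remove small round open discs centred at the points $[1:1:0]$ and $[1:-1:0]$ of $\ell$. This leaves a surface $P$ with two boundary circles $\gamma_1,\gamma_2$ (Figure \ref{Fig}). What remains of $\ell$ is a pair of arcs from $\gamma_1$ to $\gamma_2$: an arc $\ell_1$ disjoint from $\alpha$, and an arc $\ell_2$ disjoint from $\beta$.

Let $P\cup P'$ be the double of $P$ along its boundary, where a prime denotes the mirror image. It is non-orientable and has Euler characteristic $-2$, so it is $N_4$. Put $\lambda_j=\ell_j\cup\ell_j'$. The circles $\gamma_i$ are two-sided, and so are the circles $\lambda_j$, since a strip around $\ell_j$ doubles to an annulus. Each $\gamma_i$ crosses each $\lambda_j$ once. The complement of the four curves consists of two copies of the open disc shaded in the figure. Thus the multi-curves $\{\gamma_1,\gamma_2\}$ and $\{\lambda_1,\lambda_2\}$ fill $N_4$.

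\section{Dehn twists and measures on $\SU(2)$-character varieties}\label{Twists}

For a closed curve $c$, put $t_c([\rho])=\tr\rho(c)$. This function on $X(\Sigma)$ depends only on the unoriented free homotopy class of $c$. The only property of a Dehn twist $\tau_\gamma$ that we need is that it fixes every loop $c$ disjoint from $\gamma$. It therefore preserves $t_c$, and it preserves $\rho\mapsto\rho(c)$ if $c$ is a based loop. Invariance of functions and sets is understood up to null sets.

The natural measure on $R(S_2)$ is the smooth measure on the nine-dimensional manifold of irreducible representations obtained from the symplectic measure on $X(S_2)$ and the Haar measure on conjugation orbits. It is invariant under conjugation.

For $N_4$, use the standard presentation $\langle x_1,\dots,x_4\mid x_1^2x_2^2x_3^2x_4^2\rangle$ and write $X_i=\rho(x_i)$. Palesi's measure $\nu$ is the image in $X(N_4)$ of
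\begin{equation}\label{nu}
\delta(X_1^2X_2^2X_3^2X_4^2)\,dX_1\,dX_2\,dX_3\,dX_4,
\end{equation}
where $dX_i$ is the Haar probability measure. It is finite and invariant under the mapping class group \cite[\S3]{P}. Every element of $\SU(2)$ other than $-I$ has exactly two square roots, and integrating out $X_4$ shows that $(X_1,X_2,X_3)$ has a density with respect to Haar measure.\footnote{The density is $q(X_1^2X_2^2X_3^2)$, where $q(Y)=(2+\tr Y)^{-1}$ is the density of the square of a Haar element. In terms of the irreducible characters, $q=\sum_{n\ge1}(-1)^{n-1}\chi_n$, so the total integral is $\|q*q\|_2^2=\sum n^{-2}$. This is the full mass computed in \cite[\S3]{P}, so no mass is lost at $X_4^2=-I$.}

\begin{lemma}\label{null}
If $c\subset N_4$ is a one-sided simple closed curve with non-orientable complement, then $t_c\neq0$ almost everywhere.
\end{lemma}

\begin{proof}
By the classification of surfaces, a homeomorphism takes $c$ to $x_1$. The set $\{\tr X_1=0\}$ is null for Haar measure.
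\end{proof}

\section{Invariant functions}\label{Functions}

\subsection{The representation variety of $S_2$}(Proof of Theorem \ref{Th2})

Regard $\SU(2)$ as the group of unit quaternions, and write $\vec X\in\mathbb{R}^3$ for the imaginary part of $X$. Two elements commute exactly when their imaginary parts are linearly dependent. Let $A,B,C,D$ be the images of $a,b,c,d$ under $\rho\in R(S_2)$.

\begin{lemma}\label{plane}
For almost every $\rho$, the pairs $(\vec A,\vec B)$ and $(\vec C,\vec D)$ span one and the same plane $W(\rho)\subset\mathbb{R}^3$.
\end{lemma}

\begin{proof}
By \eqref{rel}, $ABC$ is conjugate to $CBA$, and $BCD$ is conjugate to $DCB$. The classical identity
$$\tr(XYZ)-\tr(ZYX)=-4\det(\vec X,\vec Y,\vec Z)$$
gives $\det(\vec A,\vec B,\vec C)=\det(\vec B,\vec C,\vec D)=0$. So both pairs span the plane $\Span(\vec B,\vec C)$, unless two consecutive letters of $ABCD$ commute.

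In that case, treat their product as a single letter. Then \eqref{rel} reads $XYZ=ZYX$, which says that $XY$ commutes with $ZY$. The representation is determined by these two commuting pairs. As commuting pairs form an algebraic set of dimension $4$, the exceptional representations form a set of dimension at most $8$, which is null.
\end{proof}

The twists along $\gamma_1,\lambda_2$ preserve $(A,B)$, and those along $\gamma_2,\lambda_1$ preserve $(C,D)$. Hence $W$ is $\Gamma$-invariant. It is not almost everywhere constant, because conjugating $\rho$ preserves the measure and moves $W(\rho)$ by an arbitrary rotation. Together with Section \ref{L}, this proves Theorem \ref{Th2}.\qed

\subsection{The character variety of $N_4$}(Proof of Theorem \ref{Th1})

View $\alpha$ and $\beta$ as loops based at their common point. They cut $\RP^2$ into the two bigons $\{xy>0\}$ and $\{xy<0\}$, whose boundaries are $\alpha\beta^{-1}$ and $\alpha\beta$ for suitable orientations. Each bigon contains one of the holes, so these two loops are freely homotopic in $P$ to $\gamma_1$ and $\gamma_2$. Applying the identity $\tr X\tr Y=\tr(XY^{-1})+\tr(XY)$ in $P$ and in $P'$, we get
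\begin{equation}\label{key}
t_\alpha\,t_\beta\;=\;t_{\gamma_1}+t_{\gamma_2}\;=\;t_{\alpha'}\,t_{\beta'}.
\end{equation}
Each of $\alpha,\beta,\alpha',\beta'$ is one-sided and disjoint from its one-sided mirror image, so Lemma \ref{null} applies to all four. The function
$$f=\frac{t_\alpha}{t_{\alpha'}}=\frac{t_{\beta'}}{t_\beta}$$
is therefore defined and non-zero almost everywhere. The curves $\gamma_1,\gamma_2,\lambda_1$ avoid $\alpha\cup\alpha'$, and the curve $\lambda_2$ avoids $\beta\cup\beta'$. Hence $f$ is $\Gamma$-invariant.

Let $\varepsilon\colon\pi_1(N_4)\to\{\pm1\}$ be the homomorphism given by the parity of the intersection number with $\alpha$. Then $\varepsilon(\alpha)=-1$, since $\alpha$ is one-sided, and $\varepsilon(\alpha')=1$. So the involution $\rho\mapsto\varepsilon\rho$ changes $f$ into $-f$. It only multiplies each $X_i$ by a sign, so it preserves the measure \eqref{nu}. The $\Gamma$-invariant sets $\{f>0\}$ and $\{f<0\}$ thus each carry half of $\nu$. This proves Theorem \ref{Th1}.\qed

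\begin{remark}
By \eqref{key}, the function $f$ is invariant under every mapping class that preserves each of $\alpha,\alpha'$, and under every mapping class that preserves each of $\beta,\beta'$. The group generated by all these classes is therefore not ergodic either.
\end{remark}

\begin{proof}[Proof of Corollary \ref{pA}]
We use the following case of \cite[Theorem 6.1]{F}: if pairwise non-isotopic curves $c_1,\dots,c_k$ fill a closed orientable surface of genus at least two, then $\tau_{c_1}^{n_1}\cdots\tau_{c_k}^{n_k}$ is pseudo-Anosov once all the $|n_i|$ are large enough.

The orientation cover of $N_4$ is the double of a sphere with four holes along its equator. Our four curves lift to a closed chain of eight, in which each curve crosses its two neighbours once and misses the others. These curves are therefore pairwise non-isotopic, and they fill, since discs lift to discs. The element $\tau_{\gamma_1}^n\tau_{\gamma_2}^n\tau_{\lambda_1}^n\tau_{\lambda_2}^n$ of $\Gamma$ lifts to a product of the eight twists with exponents $\pm n$. For large $n$ the lift is pseudo-Anosov, and hence so is the element itself. It preserves $\{f>0\}$.
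\end{proof}

\end{document}
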